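\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand\labelenumi{\rm (\roman{enumi})}
\renewcommand\theenumi{\rm (\roman{enumi})}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
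\newtheorem{example}[theorem]{Example}

\title[Fujita's freeness problem for terminal threefolds]{Fujita's freeness problem \\ for terminal threefolds: \\ non-Gorenstein points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective threefold with terminal singularities and let $L$ be an ample line bundle on $X$. We prove that there is no universal $m$ for which the sheaf $\omega_X\otimes L^m$ is globally generated: at a point of index $r$ one may need $m>r/4$. For contractions with one-dimensional fibers we show that $m>(r+1)^2/(4r)$ always suffices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with adjoint sheaves on the threefolds that occur in the minimal model program. Fujita's freeness conjecture \cite{Fujita} says that $\omega_X\otimes L^m$ is globally generated whenever $X$ is a complex projective manifold, $L$ is an ample line bundle, and $m>\dim X$. In dimension three it has long been known.

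\begin{theorem}[\cite{EL}]\label{thm:smooth}
Let $X$ be a smooth projective threefold and let $L$ be an ample line bundle. Then $\omega_X\otimes L^m$ is globally generated for $m\ge 4$.
\end{theorem}

Dimensions two, four and five are treated in \cite{Reider}, \cite{Kawamata} and \cite{YZ}. Recently Han \cite{Han} obtained a bound linear in the dimension, and a proof of the conjecture in all dimensions appeared in the preprint \cite{OpenAI}.

For singular $X$ one can ask the same question about the dualizing sheaf $\omega_X=\OO_X(K_X)$. The extensions of Theorem~\ref{thm:smooth} to singular threefolds in \cite{ELM} and \cite{Kakimi} concern adjoint divisors which are Cartier at the point in question. No such assumption is needed if $L$ is free, by Kodaira vanishing and Castelnuovo--Mumford regularity:

\begin{theorem}[see \cite{Smith}, {\cite[\S~1.8]{PAG}}]\label{thm:free}
Let $X$ be a projective variety with rational singularities and let $L$ be an ample globally generated line bundle. Then $\omega_X\otimes L^m$ is globally generated for $m>\dim X$.
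\end{theorem}

In particular, Fujita's bound holds on all projective toric varieties, whatever the indices of their singular points. This leaves the problem of whether that bound, or at least some uniform bound, holds for arbitrary ample $L$ on varieties with terminal singularities. The first non-trivial case is that of a non-Gorenstein point of a threefold. We solve the problem in the negative, and we find how the bound depends on the index for contractions with one-dimensional fibers. Put
\[
b(r):=\frac1r\left\lfloor \frac{(r+1)^2}{4}\right\rfloor .
\]

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item\label{main:lower}
For every $r\ge4$ there are a rational projective threefold $X$ whose only singularity is a terminal point $P$ of type $\frac1r(1,1,-1)$, an ample line bundle $L$ on $X$, and a birational contraction $f:X\to Z$ with fibers of dimension $\le 1$, with the following property. For $1\le m\le r/4$ the sheaf $\omega_X\otimes L^m$ is not $f$-generated at $P$. In particular, it is not globally generated.
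\item\label{main:upper}
Let $X$ be any projective threefold with terminal singularities, let $f:X\to Z$ be a contraction with fibers of dimension $\le1$, and let $P\in X$ be a point of index $r$. If a line bundle $M$ has degree $>b(r)$ on each irreducible curve of the fiber through $P$, then $\omega_X\otimes M$ is $f$-generated at $P$.
\end{enumerate}
\end{theorem}

Here a sheaf $\mathscr F$ is \emph{$f$-generated at $P$} if $f^*f_*\mathscr F\to\mathscr F$ is surjective at $P$. In \ref{main:upper} the singularities need not be cyclic quotients, and nothing is assumed about the sign of $K_X$ on the fibers.

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item\label{cor:gt}
For all $n\ge3$ and $m_0\ge1$ there are a terminal projective $n$-fold $X$ with ample $K_X$ and an ample line bundle $L$ such that none of the sheaves $\omega_X\otimes L^m$, $1\le m\le m_0$, is globally generated.
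\item\label{cor:sharp}
For $r\ge 4$ let $\mu(r)$ be the least integer such that Theorem~\textup{\ref{thm:main}\ref{main:upper}} holds with ``degree $\ge\mu(r)$'' in place of ``degree $>b(r)$''. Then
\[
\lfloor r/4\rfloor+1\le\mu(r)\le\lfloor (r+2)/4\rfloor+1 .
\]
Thus $\mu(r)=\lfloor r/4\rfloor+1$ for $r\equiv0,1\pmod 4$.
\end{enumerate}
\end{corollary}

Our upper bound is a relative one. We do not prove that a bound in terms of the index gives global generation on every polarized terminal threefold.

The examples use Miranda's device of placing a very singular curve in a pencil \cite[Example~5.2.1]{PAG}. The proof of the upper bound starts from the duality argument of the curve embedding theorem \cite{CFHR}. We apply it to the Frobenius images of a local cohomology class. The use of Frobenius on local cohomology in Fujita's problem goes back to Smith \cite{Smith}, and our comparison of a cubic Euler characteristic with a quadratic error is similar to that in \cite{BMS}.

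\section{Preliminaries}

\subsection{}\label{ss:terminal}
The ground field is $\CC$ unless stated otherwise. By a \emph{contraction} we mean a surjective morphism with connected fibers between normal projective varieties. In intersection numbers, line bundles are written additively.

We use the following part of the classification of terminal singularities \cite{Mori}, \cite[(6.1)]{Reid}. A terminal threefold point of index $r$ is analytically a quotient $\{\phi=0\}/\mumu_r$. Here the index-one cover $\{\phi=0\}\subset\CC^4$ is smooth outside the origin, and the coordinates and the equation are semi-invariants with weights
\begin{align}
\wt(x_1,x_2,x_3,x_4;\phi)&\equiv(1,a,-a,0;0)\pmod r,\quad \gcd(a,r)=1,\quad\text{or}\label{eq:main-series}\\
\wt(x_1,x_2,x_3,x_4;\phi)&\equiv(1,1,3,2;2)\pmod 4,\quad r=4.\label{eq:cAx4}
\end{align}
Cyclic quotients correspond to $\phi=x_4$. In both cases the generator
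\[
\Omega:=\operatorname{Res}\,(dx_1\wedge\dots\wedge dx_4/\phi)
\]
of the dualizing sheaf of the cover has weight $1$. So the local sections of $\omega_X$ are the forms $h\,\Omega$ with $\wt h\equiv-1$.

\subsection{}\label{ss:classes}
Let $Y$ be a projective Gorenstein threefold over any algebraically closed field, and let $C\subset Y$ be a closed subset of pure dimension one. Consider the local cohomology sheaf $\HH:=\HH^2_C(\OO_Y)$. Since $Y$ is Cohen--Macaulay, $\HH^i_C(\OO_Y)=0$ for $i<2$. Together with Serre duality this gives, for a coherent sheaf $\mathscr F$ supported on $C$,
\begin{equation}\label{eq:duality}
\mathscr Hom(\mathscr F,\HH\otimes\omega_Y)=\mathscr Ext^2(\mathscr F,\omega_Y),\qquad
\operatorname{Hom}(\mathscr F,\HH\otimes\omega_Y)=H^1(\mathscr F)^*.
\end{equation}
In particular, $\HH$ has no non-zero sections with finite support. If $Q\in C$ is a closed point and $U_Q$ is the punctured spectrum of $\OO_{Y,Q}$, there is an exact sequence
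\begin{equation}\label{eq:boundary}
0\longrightarrow\HH_Q\longrightarrow\Gamma(U_Q,\HH)\xrightarrow{\ \partial_Q\ }H^3_Q(\OO_Y).
\end{equation}

\begin{definition}
Let $M$ be a line bundle on $Y$. A \emph{meromorphic class for $M$} is a non-zero section $\xi$ of $\HH\otimes M^{-1}$ over the complement of a finite subset of $C$. We attach to it the following data:
\begin{itemize}
\item the scheme-theoretic closure $D(\xi)$ of the subscheme defined by the annihilator of $\xi$;
\item the ideal $J(\xi)\subset\OO_Y$ of those $h$ for which $h\xi$ extends over the finite subset;
\item the number $\ell(\xi):=\len\OO_Y/J(\xi)$.
\end{itemize}
\end{definition}

The scheme $D(\xi)$ is a non-empty curve without isolated or embedded points. By \eqref{eq:boundary} the stalk $J(\xi)_Q$ is the annihilator of $\partial_Q\xi$, so $\ell(\xi)$ is finite.

\begin{lemma}\label{lemma:chi}
For a meromorphic class $\xi$ and $D:=D(\xi)$ one has
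\[
(K_Y+M)\cdot D+2\chi(\OO_D)\le\ell(\xi).
\]
\end{lemma}

\begin{proof}
Since $\HH$ has no sections with finite support, multiplication by $\xi$ gives an injection
\begin{equation}\label{eq:injection}
J(\xi)\OO_D\otimes M\otimes\omega_Y\hookrightarrow\mathscr Hom(\OO_D,\HH\otimes\omega_Y)=\mathscr Ext^2(\OO_D,\omega_Y)=\omega_D .
\end{equation}
The two sides have the same length at each generic point of $D$, so the cokernel has finite length. The Euler characteristic of the left-hand side is at least $\chi(\OO_D)+(K_Y+M)\cdot D-\ell(\xi)$. That of the right-hand side is $-\chi(\OO_D)$.
\end{proof}

\section{Local computation}

In the notation of \ref{ss:terminal}, let $R=\CC[[x_1,\dots,x_4]]/(\phi)$. Write $R=\bigoplus_{w \bmod r} R_w$ for the weight decomposition and $\mathfrak n$ for the maximal ideal of $R_0$.

\begin{proposition}\label{prop:local}
Let $\lambda:R\to\CC$ be a linear form which vanishes on $\mathfrak nR$ and on all $R_w$ with $w\not\equiv-1$. Let $J$ be the largest ideal contained in $\ker\lambda$. Then $\dim R/J\le r\,b(r)$.
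\end{proposition}

\begin{proof}
The ideal $J$ is graded and contains $\mathfrak nR$. Put $A:=R/J$. Then $\dim A_0\le1$, which settles the case $r=1$. By the choice of $J$, the form $(h,h')\mapsto\lambda(hh')$ is non-degenerate on $A$. Therefore
\begin{equation}\label{eq:symmetry}
\dim A_w=\dim A_{r-1-w}.
\end{equation}
The algebra $A$ is spanned by monomials. Call a monomial \emph{admissible} if it is non-zero in $A$. An admissible monomial $u$ has two properties.
\begin{itemize}
\item[(a)] It is not divisible by a non-constant invariant monomial.
\item[(b)] If it is divisible by a monomial $v$ of weight $-1$, then $u=v$.
\end{itemize}
Indeed, (a) holds because $\mathfrak n\subset J$. For (b), choose a monomial $u'$ with $\lambda(uu')\ne0$. Then $uu'$ is admissible of weight $-1$, so $uu'/v$ is invariant. It equals $1$ by (a).

\smallskip\noindent\emph{Case \eqref{eq:main-series}.}
Let $u$ be admissible of weight $w$, where $0\le w\le r-2$. By (a) it has the form $x_1^ix_2^j$ or $x_1^ix_3^j$ with $j<r$. Moreover $i\le w$, for otherwise $u/x_1^w$ would be a non-constant invariant. If $i=w$, then $u=x_1^w$. For each $i<w$ there are two candidates,
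\[
x_1^ix_2^j\quad\text{and}\quad x_1^ix_3^{r-j},\qquad\text{where } 0<j<r,\quad i+aj\equiv w .
\]
Take $j_0$ with $0<j_0<r$ and $aj_0\equiv-1$. Both $x_2^{j_0}$ and $x_3^{r-j_0}$ have weight $-1$. Since $j\ge j_0$ or $r-j\ge r-j_0$, property (b) excludes one of the candidates. Hence $\dim A_w\le w+1$. Combining this with \eqref{eq:symmetry} we obtain
\[
\dim A\le\sum_{w=0}^{r-1}\min(w+1,\,r-w)=\left\lfloor\frac{(r+1)^2}{4}\right\rfloor .
\]

\smallskip\noindent\emph{Case \eqref{eq:cAx4}.}
By (b), an admissible monomial of weight $1$ is not divisible by $x_3$, by $x_1x_4$, by $x_2x_4$, or by a cubic monomial in $x_1,x_2$. So it is $x_1$ or $x_2$. Thus $\dim A_1\le2$, and \eqref{eq:symmetry} gives $\dim A\le6=4\,b(4)$.
\end{proof}

\section{Frobenius techniques}

When $C$ is a fiber of a morphism, the terms $K_Y\cdot D$ and $\chi(\OO_D)$ can be removed from Lemma~\ref{lemma:chi}.

\begin{proposition}\label{prop:frobenius}
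Let $Y$ be a projective threefold with at most isolated hypersurface singularities. Let $g:Y\to Z$ be a morphism to a projective variety, and assume that $C=g^{-1}(o)_{\mathrm{red}}$ has pure dimension one. Then every meromorphic class $\xi$ for a line bundle $M$ satisfies
\[
M\cdot D(\xi)\le\ell(\xi).
\]
\end{proposition}

We need a local estimate. In characteristic $p>0$, for $q=p^e$, denote by $F$ the $q$-th power map and the maps it induces on local cohomology. For an ideal $I$, let $I^{[q]}$ be the ideal generated by the $q$-th powers of its elements. If $(S,\mm)$ is a regular local ring of dimension $d$, then Frobenius is flat \cite{Kunz}. Hence for $T\in H^d_{\mm}(S)$ with annihilator $I$ we have
\begin{equation}\label{eq:kunz}
S\cdot F(T)\simeq S/I^{[q]},\qquad \len S\cdot F(T)=q^d\len S\cdot T .
\end{equation}

\begin{lemma}\label{lemma:hypersurface}
Let $S$ be a four-dimensional regular local ring of characteristic $p$, let $0\ne\phi\in\mm$, and let $R=S/(\phi)$. For $T\in H^3_\mm(R)$ one has
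\[
\len R\cdot F(T)\le q^3\len R\cdot T .
\]
\end{lemma}

\begin{proof}
The sequence $0\to S\xrightarrow{\phi}S\to R\to0$ identifies $H^3_\mm(R)$ with the kernel of $\phi$ on $H^4_\mm(S)$. The triple $(\phi^{q-1}F_S,F_S,F_R)$ maps this sequence to itself. So $F_R(T)=\phi^{q-1}F_S(T)$, as in \cite{Fedder}.

Put $V:=S\cdot F_S(T)$. This module is killed by $\phi^q$, and it has length $q^4\len R\cdot T$ by \eqref{eq:kunz}. Each of the $q$ quotients $\phi^iV/\phi^{i+1}V$, $0\le i<q$, maps onto $\phi^{q-1}V=R\cdot F_R(T)$. The inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:frobenius}}]
Put $D:=D(\xi)$. Spread out $Y$, $g$, $o$, $M$, $D$, $J(\xi)$ and the injection \eqref{eq:injection} over a finitely generated subring of $\CC$. After localizing this ring we may assume that:
\begin{itemize}
\item the schemes and coherent sheaves involved, including $\OO_Y/J(\xi)$ and the cokernel of \eqref{eq:injection}, are flat;
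\item the sheaf $\mathscr Ext^2(\OO_D,\omega_Y)$ commutes with base change;
\item the hypotheses on $Y$ and $C$ hold in all geometric fibers.
\end{itemize}
In a geometric closed fiber the map \eqref{eq:injection} remains injective. It defines there a meromorphic class with the same value of $M\cdot D$ and with no larger value of $\ell$. So it is enough to prove the inequality in characteristic $p>0$.

The $q$-th power map $M^{-1}\to M^{-q}$ sends $\xi$ to a section $\xi_q:=F(\xi)$ of $\HH\otimes M^{-q}$. The threefold $Y$ is regular at the generic points of $C$. By \eqref{eq:kunz} with $d=2$, the section $\xi_q$ is non-zero and the cycle of $D_q:=D(\xi_q)$ is $q^2$ times that of $D$. Since $F$ commutes with the maps $\partial_Q$, Lemma~\ref{lemma:hypersurface} gives $\ell(\xi_q)\le q^3\ell(\xi)$. Now Lemma~\ref{lemma:chi} applied to $\xi_q$ yields
\begin{equation}\label{eq:q}
q^3M\cdot D+q^2K_Y\cdot D-2h^1(\OO_{D_q})\le q^3\ell(\xi).
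\end{equation}

It remains to bound $h^1(\OO_{D_q})$. Near $o$ the functor $R^2g_*$ vanishes on coherent sheaves. Hence $H^1(\OO_{D_q})$ is a quotient of the fixed module $(R^1g_*\OO_Y)_o$. This module is supported on the locus of positive-dimensional fibers of $g$, which has dimension $\le2$. Further, $I_D$ contains a power of $\mm_o$, and $I_D^{[q]}\subset I_{D_q}$. So $\OO_{D_q}$ is killed by $\mm_o^{kq}$ for some $k$ independent of $q$. Thus $h^1(\OO_{D_q})=O(q^2)$. Dividing \eqref{eq:q} by $q^3$ and letting $q\to\infty$ proves the proposition.
\end{proof}

\section{Construction of the threefolds}\label{sec:construction}

Fix $r\ge4$ and write $r=4c+j$ with $0\le j\le3$.

\subsection{A pencil}
Let $\Gamma$ be the negative section of the Hirzebruch surface $\FF_c$, let $\Phi$ be a ruling, and put $H:=\Gamma+c\Phi$. A general member $E_0\in|\Gamma+3c\Phi|$ is a smooth rational curve with $E_0^2=5c$. It meets $\Gamma$ transversally in $2c$ points, and $E_0+2\Gamma\in|3H|$.

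Consider the pencil spanned by $E_0+2\Gamma$ and a general member of $|3H|$. The latter is disjoint from $\Gamma$ and meets $E_0$ transversally in $9c$ points. Every member of the pencil other than $E_0+2\Gamma$ is irreducible. Indeed, such a member is disjoint from $\Gamma$, so if it were reducible it would lie in $|H|+|2H|$. This set has dimension $4c+3$, whereas $\dim|3H|=6c+3$. Therefore a general line through the point $E_0+2\Gamma$ meets it nowhere else.

Blow up the $9c$ base points, and let $\Theta$ be one of the exceptional curves. Then blow up $j$ further general points on the proper transform of $E_0$, with exceptional curves $G_1,\dots,G_j$. We obtain a surface $\tilde W$ fibered over $\PP^1$, and $\Theta$ is a section. Denote by $E$ the proper transform of $E_0$, and keep the symbols $\Gamma$ and $\Phi$ for the pull-backs. The only reducible fiber is $E+2\Gamma+\sum G_i$, and
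\[
E^2=-r,\quad\Gamma^2=-c,\quad E\cdot\Gamma=2c,\quad \Theta\cdot E=1,\quad\Theta\cdot\Gamma=\Theta\cdot G_i=0 .
\]

\subsection{A singular surface}\label{ss:surface}
Let $\nu:\tilde W\to W$ be the contraction of $E$, and let $h:W\to\PP^1$ be the induced fibration. The surface $W$ is projective, and its only singularity is
\[
(W\ni P)\simeq\CC^2_{x,y}/\mumu_r(1,1).
\]
As $\Theta$ is transversal to $E$, we may choose the coordinates so that $\nu(\Theta)=\{y=0\}/\mumu_r$.

The divisor $\tilde L:=\Phi+(j-1)\Theta-\sum G_i$ satisfies
\[
\tilde L\cdot E=0,\qquad\tilde L\cdot\Gamma=\tilde L\cdot G_i=1,
\]
and it has degree $j+2$ on every fiber. Since $P$ is a rational singularity, $\tilde L=\nu^*L_W$ for a Cartier divisor $L_W$, which is $h$-ample.

The Weil divisor $\nu(\Theta)$ is also $h$-ample. Indeed, its pull-back $\Theta+\frac1rE$ has positive degree on $\Gamma$, on each $G_i$, and on the irreducible fibers. Adding sufficiently many general fibers of $h$ to $\nu(\Theta)$ we get an ample $\mathbb Q$-Cartier Weil divisor $A$.

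\subsection{The threefold}\label{ss:threefold}
Put
\[
X^\circ:=\Spec_W\bigoplus_{i\ge0}\OO_W(iA),
\]
and identify $W$ with the zero section. Over $W\setminus\{P\}$ this is a line bundle, and the conormal bundle of $W$ there is $\OO_W(A)$. Near $P$ the sections of $\OO_W(iA)$ are the fractions $u/y^i$ with $\wt u\equiv i$. So over a neighborhood of $P$ the threefold $X^\circ$ is
\[
\CC^3_{x,y,z}/\mumu_r(1,1,-1),\qquad W=\{z=0\}/\mumu_r .
\]
Thus $P$ is the only singular point of $X^\circ$, and it is terminal of index $r$.

Since $A$ is ample, the natural map from $X^\circ$ to the cone $\Spec\bigoplus H^0(W,iA)$ is proper, contracts $W$ to the vertex, and is an isomorphism outside $W$. Take the product of this map with $X^\circ\to W\to\PP^1$, and let $X^\circ\to Z^\circ$ be its Stein factorization. The non-trivial fibers of $X^\circ\to Z^\circ$ are exactly the fibers of $h$ on the zero section.

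The variety $Z^\circ$ is quasi-projective, and it is smooth outside the image of $W$, which is a complete curve. Choose a projective compactification $Z\supset Z^\circ$ which is smooth along the boundary, and add the same boundary to $X^\circ$. We obtain a proper birational morphism $f:X\to Z$ with fibers of dimension $\le 1$. The threefold $X$ is rational and has no singular point other than $P$.

The pull-back of $L_W$ to $X^\circ$ extends to a line bundle on $X$, because $X$ is smooth along the boundary. This extension is $f$-ample. Hence $X$ is projective, and twisting by the pull-back of a sufficiently ample line bundle on $Z$ gives an ample line bundle $L$ on $X$. Near the fiber $C$ of $f$ through $P$ we have $L|_W\simeq\OO_W(L_W)$.

\begin{proposition}\label{prop:example}
For $1\le m\le c$ the cokernel of $f^*f_*(\omega_X\otimes L^m)\to\omega_X\otimes L^m$ needs at least $c+1-m$ generators at $P$.
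\end{proposition}

\begin{proof}
Put $\NN:=\OO_{\tilde W}(K_{\tilde W}+\Theta+m\tilde L)$. Then
\[
\deg\NN|_E=r-1,\qquad\deg\NN|_\Gamma=c+m-2 .
\]
Let $s$ be a section of $\omega_X\otimes L^m$ near $P$. By adjunction, its restriction to $W\setminus\{P\}$ is a section $\tilde s$ of $\NN$ defined outside $E$. After trivializing $L$, write $s=u\,dx\wedge dy\wedge dz$ with $\wt u\equiv-1$. Then
\[
u(x,y,0)=u_{r-1}(x,y)+u_{2r-1}(x,y)+\cdots,
\]
where $u_k$ is a binary form of degree $k$. In the chart of $\tilde W$ with coordinates $v=x^r$ and $t=y/x$, we have $E=\{v=0\}$, $\Theta=\{t=0\}$, and
\[
\tilde s=u(x,y,0)\,\frac{dx\wedge dy}{y}=\frac1r\bigl(u_{r-1}(1,t)+v\,u_{2r-1}(1,t)+\cdots\bigr)\frac{dv\wedge dt}{t}.
\]
So $\tilde s$ extends over $E$, and its restriction to $E$ is the form $u_{r-1}$ up to a constant factor. This form can be prescribed arbitrarily, and it is zero if $s\in\mm_P\cdot(\omega_X\otimes L^m)_P$. As $2c\le r$, restriction to the $2c$ points of $E\cap\Gamma$ gives a surjection
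\[
\rho:(\omega_X\otimes L^m)\otimes\CC_P\longrightarrow H^0(E\cap\Gamma,\NN)\simeq\CC^{2c}.
\]
If $s$ is defined in a neighborhood of the whole fiber $C$, then $\tilde s$ is defined along $\Gamma$. In that case $\rho(s)$ lies in the image of $H^0(\Gamma,\NN)$, a space of dimension $c+m-1$. So the images of all such sections span a subspace of codimension at least $c+1-m$ in $\CC^{2c}$.
\end{proof}

\section{Proof of the main theorem}

Part \ref{main:lower} of Theorem~\ref{thm:main} follows from \ref{ss:threefold} and Proposition~\ref{prop:example}. We turn to \ref{main:upper}.

\begin{notation}
Put $o:=f(P)$. If $f^{-1}(o)$ is a point, then $f$ is an isomorphism near it and there is nothing to prove. So we assume that this fiber is a connected curve, with components $C_i$.

Let $N$ be a positive integer such that $NK_X$ is Cartier. Take a Cartier divisor $H$ such that $N(K_X+H)$ is very ample, and a general member $B\in|N(K_X+H)|$. It is smooth, avoids the singular points of $X$ and the point $P$, and contains no $C_i$. Let
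\[
\pi:Y=\Spec_X\bigoplus_{i=0}^{N-1}\OO_X\bigl(-i(K_X+H)\bigr)\longrightarrow X
\]
be the corresponding $\mumu_N$-cover \cite[\S~2.4, \S~5.2]{KM}, and put $g:=f\circ\pi$. The threefold $Y$ is smooth over the smooth locus of $X$. Near a point of index $r'$ outside $B$, it is analytically a disjoint union of $N/r'$ copies of the index-one cover. Thus $Y$ has isolated hypersurface singularities, and $g^{-1}(o)$ has pure dimension one. We use the notation of \ref{ss:classes} for this fiber. Finally, put $\GG:=\omega_Y\otimes\pi^*M$, so that $(\pi_*\GG)^{\mumu_N}=\omega_X\otimes M$.
\end{notation}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}\ref{main:upper}}]
Suppose that $\omega_X\otimes M$ is not $f$-generated at $P$. By Nakayama's lemma there is a non-zero homomorphism $\omega_X\otimes M\to\CC_P$ which kills $f_*(\omega_X\otimes M)_o$. Compose it with the averaging map $\pi_*\GG\to\omega_X\otimes M$. We get a non-zero $\mumu_N$-invariant linear form $\lambda$ on $H^0(\GG/\mm_P\GG)$ which kills the image of $(g_*\GG)_o$.

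Let $J\supset\mm_P\OO_Y$ be the largest ideal with $\lambda(J\GG)=0$. At each of the $N/r$ points over $P$, trivialize $\GG$ by the form $\Omega$ of \ref{ss:terminal} and a generator of $M$ at $P$. The corresponding component of $\lambda$ is invariant under the stabilizer $\mumu_r$, so it satisfies the assumptions of Proposition~\ref{prop:local}. Hence
\begin{equation}\label{eq:length}
\len\OO_Y/J\le N\,b(r).
\end{equation}

Consider the exact sequence
\[
(g_*\GG)_o\longrightarrow H^0(\GG/J\GG)\xrightarrow{\ \delta\ }V:=\bigl(R^1g_*(J\GG)\bigr)_o .
\]
The form $\lambda$ descends to the image of $\delta$. This image has finite length, so by the Artin--Rees lemma it embeds in $V/\mm_o^kV$ for $k\gg0$. Since $R^1g_*$ is right exact,
\[
V/\mm_o^kV=H^1(J\GG/\mm_o^kJ\GG).
\]
Extend $\lambda$ to this space and average over $\mumu_N$. The result is a non-zero invariant linear form. By \eqref{eq:duality} it corresponds to a non-zero equivariant homomorphism
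\[
J\otimes\omega_Y\otimes\pi^*M\longrightarrow\HH\otimes\omega_Y .
\]
Outside $\pi^{-1}(P)$ this is a meromorphic class $\xi$ for $\pi^*M$, and $J\subset J(\xi)$.

The curve $D(\xi)$ is $\mumu_N$-invariant, so it contains the whole preimage of some $C_i$. The cover $\pi$ is \'etale over the generic point of $C_i$. Therefore Proposition~\ref{prop:frobenius} and \eqref{eq:length} give
\[
N\,(M\cdot C_i)\le\pi^*M\cdot D(\xi)\le\ell(\xi)\le N\,b(r).
\]
This contradicts the assumption $M\cdot C_i>b(r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:main}}]
For \ref{cor:gt}, take $f:X\to Z$ from Section~\ref{sec:construction} with $r=4m_0$, so that $c=m_0$ and $j=0$. All fibers of $h$ are then irreducible. The divisor $K_X|_W=K_W+A$ has degree $(6c-6)+1>0$ on a general one. Hence $K_X$ is $f$-ample.

Choose a very ample divisor $H_Z$ on $Z$ such that $K_X+f^*H_Z$ is ample. Let $Z'\to Z$ be the double cover branched along a general member of $|2H_Z|$, and put $X':=X\times_ZZ'$. The branch divisor of $X'\to X$ is smooth and does not meet $C$. So $X'$ is terminal and $K_{X'}$ is ample. The pull-back $L'$ of $L$ is ample too.

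Since $Z'\to Z$ is \'etale over $f(P)$, flat base change and Proposition~\ref{prop:example} show that $\omega_{X'}\otimes L'^m$ is not generated at the two points over $P$ for $1\le m\le m_0$. For $n>3$, take the product of $X'$ with a canonically polarized manifold of dimension $n-3$.

In \ref{cor:sharp}, the lower bound follows from Theorem~\ref{thm:main}\ref{main:lower} with $M=L^{\lfloor r/4\rfloor}$. The number $b(r)$ equals $\frac{r+2}4$ for even $r$ and $\frac{r+2}4+\frac1{4r}$ for odd $r$. So $\lfloor b(r)\rfloor=\lfloor(r+2)/4\rfloor$, and the upper bound follows from Theorem~\ref{thm:main}\ref{main:upper}.
\end{proof}

\appendix
\section{Examples}

\begin{example}
The first threefold of Section~\ref{sec:construction} for which Proposition~\ref{prop:example} contradicts Fujita's bound $m=4$ has $r=16$. Here $c=4$, and the curves $E$ and $\Gamma$ have self-intersections $-16$ and $-4$ and meet in eight points. The module $\omega_{X,P}$ has seventeen generators, corresponding to $z$ and to the monomials of degree $15$ in $x,y$. For $m=4$ the bundle $\NN|_\Gamma$ has only seven independent sections. So the leading forms $u_{15}$ of all global sections of $\omega_X\otimes L^4$ satisfy a non-trivial linear relation.
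\end{example}

\begin{example}
The strict inequality in Theorem~\ref{thm:main}\ref{main:upper} is needed already for $r=1$, where $b(1)=1$. Let $X$ be the product of an elliptic curve and a smooth surface $Z$, and let $M$ be the pull-back of a line bundle of degree one on the curve. Then $\omega_X\otimes M$ has a base point on every fiber of $X\to Z$.
\end{example}

\end{document}
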